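\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem*{Remark}{Remark}
\renewcommand{\qedsymbol}{{\bf qed}}

\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Pf}{\mathcal P}
\newcommand{\LG}{\mathbf G}
\newcommand{\hyph}{\upsilon}
\newcommand{\Germ}{\operatorname{Germ}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Haar}{\mu_{\mathrm{Haar}}}
\newcommand{\df}[1]{{\bf #1}}

\begin{document}
\title{A Short Route to Hyphs and the\\ Ashtekar-Lewandowski Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
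Fleischhack proved that the set of hyphs is directed in every smoothness
category, and deduced that the space $\Ab$ of generalized connections carries
an induced Haar measure for every compact structure group. Short,
self-contained proofs of both results are given.

Directedness follows from the compactness of $[0,1]$ and a single induction on
the number of edges. The measure is obtained as a limit, by inserting Haar
distributed group elements into the parallel transports at more and more germs
of edges. No consistency condition has to be checked. The same insertion shows
that the projections to hyphs and graphs are surjective and open.
\end{abstract}

\section{Introduction}

In the framework initiated by Ashtekar and Isham \cite{AI}, a connection is
replaced by an arbitrary homomorphism from a groupoid of paths to the structure
group $\LG$. For compact $\LG$, one would like to integrate over the space $\Ab$
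of these generalized connections, in such a way that independent paths have
independent, Haar distributed parallel transports. For this, every finite set of
paths has to be expressed by independent ones.

How hard that is has depended on the smoothness of the paths. Ashtekar and
Lewandowski \cite{AL} treated piecewise analytic paths, finitely many of which
always lie in a graph. Smooth paths may meet in a Cantor set. In the immersive
case, Baez and Sawin \cite{BS} overcame this by introducing webs, which they
build using local coordinates in which all the curves are monotone. Finally,
Fleischhack \cite{Hyphs} covered all $C^r$-categories, immersive or not, by means
of hyphs. A hyph is a finite sequence of edges, each of which has a germ that
occurs in none of its predecessors. The central theorem of \cite{Hyphs} states
that the set of hyphs is directed, and its main application is the existence of
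the induced Haar measure.\footnote{All statement numbers and comparisons refer to
the arXiv version of \cite{Hyphs}.}

The only proof of directedness in this generality that we know of is the original
one. It first cuts a dependent edge so carefully that each piece, seen from one
of its ends, is followed to its other end by \emph{every} path that starts along
it. The cutting points come from an iteration of suprema, which must be shown to
terminate. A nested recursion then carries these cuts through all remaining
paths and their pieces.

Is this much control needed? We will see that it is not. It suffices to cover
each piece of a dependent edge by \emph{some} other edge, and this is immediate
from compactness. The recursion disappears once the assertion is made for
arbitrary finite sets of segments of $n$ edges: cutting may then create as many
segments as it likes, because the induction only counts the edges they lie in.

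The measure can be reached more directly, too. Usually one defines an integral
for each hyph and checks that these integrals are consistent. We instead average
over modifications of one fixed connection at a finite set $S$ of germs. This
gives a measure on all of $\Ab$ from the outset, and the integral of a cylindrical
function becomes constant as $S$ grows.

Several ingredients are due to others. Hyphs, and the idea of keeping independent
edges while cutting dependent ones, are from \cite{Hyphs}. So is the modification
of a connection at one germ, which is generalized in \cite{Constr}. In the
analytic category, Velhinho \cite{Vel} studied groups of such germwise
modifications and their relation to the measure. Recording only the passages of
finitely many germs resembles the treatment of infinite words in \cite{CC}.
Integrating out one free variable after another goes back to \cite{AL,Hyphs}.
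A different limit formula for the measure, which relies on webs, was given by
Tlas \cite{Tlas}. Our contribution is the induction in
Section~\ref{sect:directed} and the averaging argument in
Section~\ref{sect:measure}. No result of the papers just cited is used in the
proofs.

After fixing the notations, we introduce hyphs and the modification of
connections in Section~\ref{sect:constr}. Directedness is proven in
Section~\ref{sect:directed}, which needs nothing beyond
Subsection~\ref{subsect:hyphs}. The measure is constructed in
Section~\ref{sect:measure}.

\section{Notations}

The setting is that of \cite{Orbit,Hyphs}. We fix a manifold $M$, a Lie group
$\LG$ and some $r\in\mathbb N^+\cup\{\infty,\omega\}$. Paths are piecewise
$C^r$-maps $[0,1]\to M$. In the immersive category, each piece has to be an
immersion or constant. Constant paths are called trivial. The product
$\gamma\delta$ traverses first $\gamma$ and then $\delta$.

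We write $\gamma\doteq\delta$ iff $\gamma=\delta\circ\Pi$ for an increasing
bijection $\Pi$ of $[0,1]$ such that $\Pi$ and $\Pi^{-1}$ are piecewise $C^r$.
This equivalence relation respects products and inverses, and products are
associative up to $\doteq$.

An \df{edge} is a path $e$ without self-intersections: $e(s)=e(t)$ only if $s=t$
or $\{s,t\}=\{0,1\}$. In particular, edges may be closed. All paths are assumed to
be finite, i.e., equal up to $\doteq$ to a finite product of edges and trivial
paths. A graph is a finite set of edges, none of which meets the interior of
another. A set $D$ of edges \df{generates} a set $C$ iff each member of $C$ equals
up to $\doteq$ a finite product of members of $D$ and their inverses. This
relation is transitive.

For $s,t\in[0,1]$ we put
\[
  \gamma[s,t](\tau):=\gamma\bigl(s+\tau(t-s)\bigr).
\]
If $s\neq t$, this path is a \df{segment} of $\gamma$. We allow $s>t$, so inverses
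of segments are segments. Segments of edges are edges, segments of segments are
segments, and $(\gamma\circ\Pi)[s,t]\doteq\gamma[\Pi(s),\Pi(t)]$. \df{Cutting}
$\gamma$ at $0=t_0<\dots<t_m=1$ produces the \df{pieces} $\gamma[t_{i-1},t_i]$,
whose product is $\gamma$ up to $\doteq$.

The groupoid $\Pf$ consists of the paths modulo $\doteq$ and modulo insertion or
deletion of retracings $\delta\delta^{-1}$. The word ``path'' will always mean an
actual map, not its class. The space of generalized connections is
$\Ab:=\Hom(\Pf,\LG)$. Each finite sequence $\hyph=(e_1,\dots,e_n)$ of edges has
a projection
\[
  \pi_\hyph:\Ab\longrightarrow\LG^n,\qquad
  h\longmapsto\bigl(h(e_1),\dots,h(e_n)\bigr).
\]
The topology of $\Ab$ is induced by the projections to graphs or, equivalently, to
single edges. Since all paths are finite, this is the topology of pointwise
convergence. Thus $\Ab$ is a closed subspace of $\LG^\Pf$, and it is a compact
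Hausdorff space if $\LG$ is compact.

\section{Modifying Connections at Germs}
\label{sect:constr}

\subsection{Germs and Hyphs}
\label{subsect:hyphs}

\begin{Definition}
Two edges $e$ and $e'$ have the same \df{germ} iff $e[0,s]\doteq e'[0,s']$ for
some $s,s'>0$. This is an equivalence relation, and germs are its classes.

$\Germ(e)$ is the set of the germs of all segments of $e$. For a set $D$ of edges,
$\Germ(D)$ is the union of the sets $\Germ(d)$ with $d\in D$.
\end{Definition}

\begin{Definition}
An edge $e$ is \df{independent} of a set $D$ of edges iff
$\Germ(e)\not\subseteq\Germ(D)$.

A \df{hyph} is a finite sequence $\hyph=(e_1,\dots,e_n)$ of edges for which there
are germs
\[
  \xi_i\in\Germ(e_i)\setminus\Germ(\{e_1,\dots,e_{i-1}\}),\qquad i=1,\dots,n.
\]
We fix such $\xi_i$ and call them the \df{free germs} of $\hyph$. We write
$\hyph\leq\hyph'$ iff $\hyph'$ generates $\hyph$.
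\end{Definition}

These are the notions of \cite{Hyphs}. Indeed, having the same germ is the
relation $\uparrow\uparrow$ used there. The two alternatives in
\cite[Definition~3.2]{Hyphs} say that the germ of some $e[\tau,1]$, or of some
$e[\tau,0]$, lies outside $\Germ(D)$. The edges of a graph form a hyph in any
order.

The absence of self-intersections enters through the following fact.

\begin{Lemma}
\label{lem:once}
Two segments $e[t,s]$ and $e[t',s']$ of an edge $e$ have the same germ iff $t=t'$
and the signs of $s-t$ and $s'-t'$ agree. In particular, if $e$ is cut, no two
of the pieces have a germ in common.
\end{Lemma}

\begin{proof}
Sufficiency is clear. If the germs agree, we may shorten both segments to get
$e[t,s]=e[t',s']\circ\Pi$. As $e$ is injective on $(0,1)$, we have
\[
  t+\tau(s-t)=t'+\Pi(\tau)(s'-t')\qquad\text{for }0<\tau<1 .
\]
Letting $\tau\to0$ gives $t=t'$, and then the signs agree.
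\end{proof}

\subsection{The Construction}

Let $\xi$ be a germ. A path $\gamma$ \df{departs} along $\xi$ at time $t$ iff
$\gamma[t,s]$ is an edge with germ $\xi$ for some $s>t$. It \df{arrives} along
$\xi$ at time $t$ iff this holds for some $s<t$. Either event is a \df{passage} of
$\xi$. A path has at most one arrival and one departure at any given time. We
order its passages by time, putting the arrival first if the times coincide. The
definitions give:
\begin{itemize}
\item[(a)] The passages of $\gamma\delta$ are those of $\gamma$ followed by those
of $\delta$.
\item[(b)] The passages of $\gamma\circ\Pi$ are those of $\gamma$, with each time
$t$ replaced by $\Pi^{-1}(t)$.
\item[(c)] The passages of $\gamma^{-1}$ are those of $\gamma$ in reverse order,
with arrivals and departures interchanged.
\end{itemize}
By Lemma~\ref{lem:once}, an edge $e$ passes each germ in $\Germ(e)$ exactly once,
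and it passes no other germ. Trivial paths pass none. So, by (a) and (b), every
path passes a given germ only finitely often.

\begin{Construction}
\label{constr}
Let $h\in\Ab$, let $S$ be a finite set of germs, and let
$x=(x_\xi)_{\xi\in S}\in\LG^S$. For a path $\gamma$, list in order its passages of
germs in $S$, with times $t_1\leq\dots\leq t_k$. Put $g_j:=x_\xi$ if the $j$th one
is a departure along $\xi$, and $g_j:=x_\xi^{-1}$ if it is an arrival along $\xi$.
Define
\[
  h^x(\gamma):=h(\gamma[0,t_1])\;g_1\;h(\gamma[t_1,t_2])\;g_2\cdots
               g_k\;h(\gamma[t_k,1]),
\]
which means $h(\gamma)$ if $k=0$.
\end{Construction}

\begin{Proposition}
\label{prop:constr}
$h^x$ is a generalized connection. It depends continuously on $x$, and $h^1=h$.
\end{Proposition}

\begin{proof}
By (a), we have $h^x(\gamma\delta)=h^x(\gamma)h^x(\delta)$: just split the factor
$h(\,\cdot\,)$ that spans the junction of $\gamma$ and $\delta$. By (b), $h^x$ is
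invariant under $\doteq$. By (c), $h^x(\delta^{-1})=h^x(\delta)^{-1}$, so
retracings contribute nothing. Hence $h^x$ is a homomorphism on $\Pf$. The other
two claims are visible in the defining formula.
\end{proof}

\begin{Remark}
If $S$ consists of the germ of an edge $e$ and $x=g\,h(e)^{-1}$, this is
Construction~3.3 of \cite{Hyphs}.
\end{Remark}

\subsection{Consequences}

For compact $\LG$, we write $\Haar$ for the normalized Haar measure on any finite
power of $\LG$.

\begin{Lemma}
\label{lem:triangular}
Let $\hyph=(e_1,\dots,e_n)$ be a hyph, let $S$ be a finite set of germs containing
its free germs, and let $h\in\Ab$. Then the map
\[
  \LG^S\longrightarrow\LG^n,\qquad x\longmapsto\pi_\hyph(h^x)
\]
is surjective and open. If $\LG$ is compact, it pushes $\Haar$ forward to $\Haar$.
\end{Lemma}

\begin{proof}
The free germs $\xi_1,\dots,\xi_n$ are distinct, so we can write
$x=(x_1,\dots,x_n,y)$ with $x_i:=x_{\xi_i}$. The edge $e_i$ passes $\xi_i$ exactly
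once, and it passes no $\xi_j$ with $j>i$. Therefore
\begin{equation}
\label{eq:triangular}
  h^x(e_i)=u_i\,x_i^{\pm1}\,v_i ,
\end{equation}
where $u_i$ and $v_i$ are continuous functions of $x_1,\dots,x_{i-1}$ and $y$ only.

Given $y$ and the left-hand sides, the equations \eqref{eq:triangular} can be
solved uniquely and continuously for $x_1$, then for $x_2$, and so on. Hence
$x\mapsto(\pi_\hyph(h^x),y)$ is a homeomorphism of $\LG^S$. Dropping $y$ gives a
surjective and open map.

Now let $\LG$ be compact and $f\in C(\LG^n)$. Integrate $f(\pi_\hyph(h^x))$ over
$x_n$ first. This variable occurs only in the last argument of $f$. Since Haar
measure is invariant under translations and inversion, that argument may be
replaced by an integration variable of its own. Now $x_{n-1}$ occurs only in the
preceding argument, and so on. After $n$ steps we are left with
$\int f\,d\Haar$, whatever $y$ is.
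\end{proof}

\begin{Corollary}
\label{cor:open}
$\pi_\hyph$ is surjective and open for every hyph $\hyph$, and in particular for
every graph.
\end{Corollary}

\begin{proof}
Surjectivity is contained in the lemma. Let $V\subseteq\Ab$ be open and $h\in V$,
and let $S$ be the set of free germs. The set $\{x\in\LG^S\mid h^x\in V\}$ is open
and contains $1$. Its image under $x\mapsto\pi_\hyph(h^x)$ is an open
neighbourhood of $\pi_\hyph(h)$ inside $\pi_\hyph(V)$.
\end{proof}

\section{Directedness of the Hyphs}
\label{sect:directed}

We now come to the main theorem, which comprises Theorem~4.1 and Proposition~4.2
of \cite{Hyphs}.

\begin{Theorem}
\label{thm:directed}
Every finite set of edges is generated by a hyph. In particular, the set of hyphs
is directed.
\end{Theorem}

The second statement is the first one applied to the union of two hyphs. The first
statement is the case $C=\{c_1,\dots,c_n\}$ of

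\begin{Proposition}
\label{prop:segments}
Let $c_1,\dots,c_n$ be edges, and let $C$ be a finite set of segments of these
edges. Then $C$ is generated by a hyph that consists of segments of
$c_1,\dots,c_n$.
\end{Proposition}

\subsection{Dependent Edges}

\begin{Lemma}
\label{lem:cover}
If an edge $e$ is not independent of a set $D$ of edges, then $e$ is generated by
finitely many segments of members of $D$.
\end{Lemma}

\begin{proof}
Call a segment of $e$ \emph{covered} iff it equals up to $\doteq$ a segment of a
member of $D$. Segments of covered segments are covered. Since
$\Germ(e)\subseteq\Germ(D)$, each $t\in[0,1]$ lies in an interval $U_t$, open in
$[0,1]$, such that $e[t,s]$ is covered for all $s\in U_t\setminus\{t\}$.

By compactness, we can divide $[0,1]$ into finitely many closed intervals, each
contained in some $U_t$. Divide such an interval once more at its $t$, if that
point is interior to it. Every resulting piece of $e$ is a segment of some
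$e[t,s]$ with $s\in U_t\setminus\{t\}$, hence covered.
\end{proof}

\subsection{Proof of Proposition \ref{prop:segments}}

\begin{proof}
We use induction on $n$. For $n=0$ take the empty hyph. Let $n\geq1$ and
$D:=\{c_1,\dots,c_{n-1}\}$.

Cut $c_n$ into finitely many pieces that generate those members of $C$ which are
segments of $c_n$. By Lemma~\ref{lem:cover}, the pieces that are not independent
of $D$ are generated by finitely many segments of members of $D$. Let $C'$ consist
of these segments and of the remaining members of $C$. By induction, $C'$ is
generated by a hyph $\hyph'$ consisting of segments of members of $D$.

Let $\hyph$ be $\hyph'$ followed by the pieces of $c_n$ that are independent of
$D$, in any order. Then $\hyph$ generates $C'$ and all pieces of $c_n$, hence $C$.
Each appended piece has a germ outside $\Germ(D)$. This germ belongs to no member
of $\hyph'$ and, by Lemma~\ref{lem:once}, to no other piece. So $\hyph$ is a hyph.
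\end{proof}

\section{The Induced Haar Measure}
\label{sect:measure}

From now on, $\LG$ is compact.

\subsection{Cylindrical Functions}

\begin{Definition}
A function on $\Ab$ is \df{cylindrical} iff it equals $f_\hyph\circ\pi_\hyph$ for
some hyph $\hyph$ and some continuous $f_\hyph:\LG^{\#\hyph}\to\mathbb C$.
\end{Definition}

\begin{Lemma}
\label{lem:dense}
The cylindrical functions are dense in $C(\Ab)$. The sets $\pi_\hyph^{-1}(U)$,
with $\hyph$ a hyph and $U$ open, form a base of the topology of $\Ab$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:directed}, the parallel transports along finitely many given
edges are continuous functions of $\pi_\hyph(h)$ for a single hyph $\hyph$. This
gives the second claim. It also shows that the cylindrical functions form a
$\ast$-algebra. This algebra contains the constants, and it separates points
because every edge is a hyph. The Stone-Weierstra\ss\ theorem gives the first
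claim.
\end{proof}

\subsection{The Measure as a Limit}

\begin{Theorem}
\label{thm:measure}
In every smoothness category there is a unique regular Borel measure $\mu_0$ on
$\Ab$ with
\begin{equation}
\label{eq:marginal}
  (\pi_\hyph)_\ast\,\mu_0=\Haar\qquad\text{for all hyphs }\hyph .
\end{equation}
It is a probability measure, and it is positive on every non-empty open set. For
all $h\in\Ab$ and $f\in C(\Ab)$ we have
\begin{equation}
\label{eq:limit}
  \int_{\Ab}f\,d\mu_0=\lim_S\int_{\LG^S}f(h^x)\,d\Haar(x),
\end{equation}
where $S$ runs over the finite sets of germs, directed by inclusion.
\end{Theorem}

\begin{proof}
Fix $h$, and let $F_S(f)$ denote the integral on the right of \eqref{eq:limit}.
Each $F_S$ is a positive linear functional on $C(\Ab)$ with $F_S(1)=1$, hence of
norm $1$. By Lemma~\ref{lem:triangular},
\[
  F_S(f_\hyph\circ\pi_\hyph)=\int f_\hyph\,d\Haar
\]
as soon as $S$ contains the free germs of $\hyph$. So the bounded net $(F_S)$
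converges pointwise on a dense subspace, and therefore on all of $C(\Ab)$. The
limit is linear, positive and normalized. By the Riesz-Markov theorem, it is given
by a regular Borel probability measure $\mu_0$, and the last display yields
\eqref{eq:marginal}.

Condition \eqref{eq:marginal} fixes the integrals of the cylindrical functions,
hence those of all continuous functions. Thus $\mu_0$ is unique, and in particular
independent of $h$. Finally, a non-empty open set contains some
$\pi_\hyph^{-1}(U)$ with $U$ open and non-empty, so its measure is at least
$\Haar(U)>0$.
\end{proof}

Consequently, $f_\hyph\circ\pi_\hyph\mapsto\int f_\hyph\,d\Haar$ is well defined
and extends to a continuous, strictly positive linear functional on $C(\Ab)$. This
is the form in which the result appears in \cite[Section~6]{Hyphs}, and $\mu_0$ is
the \df{Ashtekar-Lewandowski measure} defined there.

\section{Discussion}

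Why does the induction close without any coordination of the cuts? A piece of
$c_n$ is kept only if it has a germ that occurs nowhere in $c_1,\dots,c_{n-1}$.
However these edges are cut later, that germ remains free, so the piece never has
to be touched again. All other pieces are handed down to fewer edges. This is the
point where the ordering in the definition of a hyph pays off. The question raised
in \cite[Subsection~4.3]{Hyphs}, whether one can make each edge independent of
\emph{all} the others, is not addressed by this argument.

No derivative of a path was taken anywhere. We only used that paths and
reparametrizations can be restricted, reversed and concatenated. The proofs
therefore apply unchanged to finite products of continuous edges in a Hausdorff
space, with all increasing homeomorphisms of $[0,1]$ as reparametrizations.
Smoothness matters when one asks which generalized connections are limits of
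smooth ones. For that question, the finer information carried by webs \cite{BS} is
not replaced by anything proven here.

\end{document}
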